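# A short proof of Tserunyan's characterization of the graphs with β/α = 5/4

Claude

*Autonomous unpublished manuscript*

**Abstract.** Among the pairs of disjoint matchings of a graph that have the largest possible union, let α be the largest size of a single matching. Let β be the matching number. It is known that β/α ≤ 5/4, and Tserunyan characterized the graphs attaining equality. We give a short, self-contained proof of the bound and of the full characterization. Two counting arguments replace the analysis of alternating paths in the original proof.

## 1. The theorem

Throughout, $G$ is a finite simple graph with at least one edge and no isolated vertices. Let $\beta$ be the size of a maximum matching of $G$. Let $\lambda$ be the maximum of $|H|+|H'|$ over all pairs $(H,H')$ of edge-disjoint matchings, and let $\alpha$ be the maximum of $|H|$ over the pairs attaining $\lambda$. Thus $\alpha\ge\lambda/2$. Call a pair *optimal* if $|H|+|H'|=\lambda$ and $|H|=\alpha$.

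The *spanner* is the tree obtained from two disjoint five-vertex paths, its *sides*, by joining their midpoints with a *central edge*. In the picture, each vertex is labelled by its degree.

```
1 --- 2 --- 3 --- 2 --- 1
            |
1 --- 2 --- 3 --- 2 --- 1
```

An *S-forest* is a forest $F$ whose components are spanners. An *$i$-vertex* is a vertex of degree $i$ in $F$. The *base* of a vertex is the midpoint of its side. A *leg* is a path $xyz$ of $F$ in which $x$, $y$, $z$ are a 1-vertex, a 2-vertex and a 3-vertex, respectively. For an S-forest $F\subseteq G$, partition $E(G)$ into four sets:

- $U$: the edges of $F$ joining a 1-vertex to a 2-vertex;
- $L$: the edges of $F$ joining a 2-vertex to a 3-vertex;
- $\Delta$: the edges of $G$ joining a 1-vertex to its base;
- $B$: all other edges of $G$, including the central edges.

A *2–2 edge* is an edge of $G$ joining two 2-vertices. An *alternating circuit* is a closed trail $C$ of even length whose edges lie alternately in $L$ and $B$. It may repeat vertices but not edges; in [2] it is called an $L$-$B$ alternating even cycle. Write $C_B$ for the graph formed by the edges of $C$ that lie in $B$.

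**Theorem** (Tserunyan [2]). *The following are equivalent.*

1. $\beta/\alpha=5/4$.
2. *$G$ has a spanning S-forest satisfying* (a), (b) *and* (c) *below.*
3. *$G$ has a spanning S-forest, and every spanning S-forest of $G$ satisfies* (a), (b) *and* (c).

> (a) No 1-vertex is incident with an edge of $B$.
>
> (b) If $xyz$ is a leg and $xz\in\Delta$, then $y$ is not incident with an edge of $B$.
>
> (c) If an alternating circuit $C$ contains a 2–2 edge, then $C_B$ is not bipartite.

The equivalence of 1 and 2 is the main theorem of [2]. Statement 3 is the stronger form of necessity that is also proved there.

### Previous work

Mkrtchyan, Musoyan and Tserunyan [1] proved that $\beta/\alpha\le 5/4$ and that this is tight. To my knowledge, the proof in [2] is the only earlier proof of the characterization. The later papers [3, 4] quote it and go on to study other values of the ratio.

In [2], necessity rests on the interaction between two systems of alternating paths. Sufficiency takes about thirty lemmas and corollaries. It compares four matchings and transforms a family of alternating paths, in several stages, into a family of closed trails.

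### What is new

The contribution of this paper is the proof, which relies on no outside result. There are two main simplifications.

- **The bound and the spanners come from one inequality.** We count the vertices covered by a maximum matching in each component of $H\cup H'$. No augmenting paths are needed.
- **Sufficiency is a degree count.** We forget the colours and compare $H\cup H'$ with $U\cup L$. For a suitable optimal pair these graphs have the same degree at every vertex, so their symmetric difference splits into alternating circuits at once. This replaces the whole construction of trails in [2].

Several ingredients are borrowed, and all of them are proved again below. The extremal choice and the one-edge exchange in the Lemma come from [1, 2]. The modifications in Section 3 are uncoloured versions of those in [2], and the exchange in Step 1 of Section 4 is also from [2]. The description of $\alpha$ by paths and even cycles appears in [3]. Degree bounds are used to compute $\lambda$ for particular graphs in [4]. Splitting a balanced two-coloured graph into alternating closed trails is classical; see [5].

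## 2. Finding the spanners

We identify a set $K\subseteq E(G)$ with the spanning subgraph $(V(G),K)$, and write $d_K(v)$ for the degree of $v$ in it. Call $K$ *2-edge-colourable* if it is a union of two disjoint matchings. Equivalently, each component of $K$ is a path (possibly a single vertex) or an even cycle. A path is *odd* if it has an odd number of edges.

Colour each component of such a $K$ alternately with $H$ and $H'$, starting every path with $H$. Then $H$ has $\lfloor |V(Q)|/2\rfloor$ edges in each component $Q$, which is the most that any matching can have. Moreover, $|H|-|H'|$ is the number of components that are odd paths. This gives two facts.

**(F1)** If $(H,H')$ is optimal, then $\alpha=\sum_Q\lfloor |V(Q)|/2\rfloor$, summed over the components $Q$ of $H\cup H'$.

**(F2)** If some 2-edge-colourable set of $\lambda$ edges has an odd path as a component, then $\alpha>\lambda/2$.

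**Lemma.** *We have $\beta\le\frac54\alpha$. If equality holds, then for some $k$ the graph $G$ contains an S-forest with $k$ components, and $\beta=5k$, $\alpha=4k$, $\lambda=8k$.*

*Proof.* Fix a maximum matching $M$. Choose an optimal pair $(H,H')$ whose union $K$ contains as many edges of $M$ as possible. We claim:

$$\text{if an edge } e\in M \text{ has an end } v \text{ with } d_K(v)\le 1, \text{ then } e\in K. \tag{1}$$

Suppose $e\notin K$. One of $H,H'$, call it $N$, misses $v$, so $e$ meets at most one edge of $N$. If it meets none, adding $e$ to $N$ contradicts the definition of $\lambda$. If it meets one edge $f$, then $f\notin M$, and replacing $f$ by $e$ in $N$ gives an optimal pair containing more edges of $M$. This proves (1).

Let $Q$ be a component of $K$ with $n$ vertices, of which $m$ are covered by $M$. Then

$$m\le \tfrac52\lfloor n/2\rfloor. \tag{2}$$

Indeed:

- If $n=1$, then $m=0$ by (1).
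- If $n=3$, then $Q$ is a path. If $M$ covered both its ends, then by (1) it would contain both its edges, which is impossible. So $m\le2<\frac52$.
- For every other $n$ we have $m\le n\le\frac52\lfloor n/2\rfloor$, and the second inequality is strict unless $n=5$.

Summing (2) over all components and using (F1) gives $2\beta\le\frac52\alpha$.

If equality holds, then every component of $K$ is either a single vertex missed by $M$ or a five-vertex path all of whose vertices are covered by $M$. By (1), $M$ contains the two end edges of each such path. The remaining edges of $M$ must therefore match the midpoints of these paths in pairs. So the edges of $K\cup M$ form an S-forest. If it has $k$ components, then $\beta=|M|=5k$, $\lambda=|K|=8k$ and $\alpha=4k$. ∎

## 3. Necessity: 1 implies 3

Assume $\beta/\alpha=5/4$, and take $k$ from the Lemma. Since $\lambda=8k=2\alpha$, (F2) gives:

$$\text{no 2-edge-colourable set of } 8k \text{ edges has an odd path as a component.} \tag{3}$$

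Let $F$ be *any* S-forest in $G$ with $k$ components. We show that $F$ is spanning and satisfies (a), (b) and (c). This proves statement 3: such an $F$ exists by the Lemma, and every spanning S-forest has a perfect matching and hence has $\beta/5=k$ components.

Let $W=U\cup L$ be the union of the sides of $F$, so that $|W|=8k$.

**Step 1: $F$ is spanning and satisfies (a).** As $G$ has no isolated vertices, both assertions follow from the next claim.

> *Claim.* Let $uv\in E(G)\setminus E(F)$, where $u$ is a 1-vertex or lies outside $F$. Then $u$ is a 1-vertex and $v$ is its base.

Suppose not, and note that $d_W(u)\le1$. In each case below, the edge $uv$ is added to a disjoint union of paths and joins ends of two different paths. The resulting set is therefore 2-edge-colourable.

- *$v$ lies outside $F$.* Then $W+uv$ has $8k+1>\lambda$ edges, a contradiction.
- *$v$ is a 3-vertex.* By our supposition, $u$ is not on the side containing $v$. Take a leg $xyv$. Then $W-yv+uv$ has $8k$ edges and has the single edge $xy$ as a component, contradicting (3).
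- *$v\in\{x,y\}$ for a leg $xyz$.* Then $u\notin\{x,y\}$, since $uv\notin E(F)$. Let $zz'$ be the central edge at $z$. Of the two legs at $z'$, choose one, $x'y'z'$, that avoids $u$. The set $W'=W-yz-y'z'+zz'$ is a disjoint union of paths, two of which are the single edges $xy$ and $x'y'$. So $W'+uv$ has $8k$ edges and has $x'y'$ as a component, contradicting (3).

**Step 2: $F$ satisfies (b).** Let $xyz$ be a leg with $xz\in\Delta$. Then $F-yz+xz$ is another S-forest with $k$ components, in which $y$ is a 1-vertex with base $z$. By the Claim, applied to this forest, the only edges of $G$ at $y$ are $xy$ and $yz$. Neither is in $B$.

**Step 3: $F$ satisfies (c).** Suppose that an alternating circuit $C$ contains a 2–2 edge $e$ and that $C_B$ is bipartite. Obtain $K$ from $W$ by deleting the $L$-edges of $C$ and adding the $B$-edges of $C$. Since $C$ alternates, no degree changes. Thus $K$ has $8k$ edges and maximum degree 2, and it contains $U$.

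Every 1-vertex has degree 1 in $K$, and every 2-vertex is adjacent in $K$ to a 1-vertex. So all these vertices lie in path components of $K$. A cycle of $K$ therefore uses only 3-vertices. Hence it has no edge in $W$, lies in $C_B$, and is even. This shows that $K$ is 2-edge-colourable. But $e$ and the two edges of $U$ at its ends form a component of $K$ that is a path with three edges, contradicting (3). ∎

## 4. Sufficiency: 2 implies 1

Let $F$ be a spanning S-forest with $k$ components that satisfies (a), (b) and (c). The edges of $U$ and the central edges form a perfect matching, so $\beta=5k$. We must show that $\alpha=4k$.

Again put $W=U\cup L$, a 2-edge-colourable set of $8k$ edges. Choose an optimal pair $(H,H')$ whose union $K$ contains as few edges of $\Delta$ as possible.

**Step 1: $K$ contains no edge of $\Delta$.** Suppose that $xyz$ is a leg and $xz\in N$, where $N$ is one of $H,H'$. By (b), the only edges of $G$ at $y$ are $xy$ and $yz$. Both meet $xz$, so $N$ misses $y$. At least one of these two edges is not in the other matching. Putting it into $N$ in place of $xz$ gives an optimal pair with fewer edges of $\Delta$, a contradiction.

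**Step 2: $K$ and $W$ have the same degrees.** By (a) and Step 1, the only edge that $K$ can contain at a 1-vertex is its edge of $U$. Every other vertex has degree 2 in $W$. Hence $d_K(v)\le d_W(v)$ for all $v$. Since $|K|=\lambda\ge|W|$, equality holds at every vertex. In particular, $\lambda=8k$ and $U\subseteq K$.

**Step 3: $K$ contains no 2–2 edge.** By Steps 1 and 2, we have $W\setminus K\subseteq L$ and $K\setminus W\subseteq B$, and each vertex is incident with equally many edges of these two sets. At each vertex, pair the incident edges of $W\setminus K$ with those of $K\setminus W$. Each of these edges now has one partner at each end, and following partners splits $(W\setminus K)\cup(K\setminus W)$ into alternating circuits.

A 2–2 edge of $K$ would belong to $K\setminus W$, and so to one of these circuits, say $C$. But $C_B$ is a subgraph of $K$, which is bipartite. This contradicts (c).

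**Step 4: $\alpha=4k$.** There are $4k$ 2-vertices. Each has degree 2 in $K$, and no two are adjacent in $K$. Together they therefore meet all $8k$ edges of $K$. So every edge of the matching $H$ contains a 2-vertex, and

$$4k=\lambda/2\le\alpha=|H|\le4k.$$

Hence $\beta/\alpha=5/4$. ∎

Statement 3 trivially implies statement 2, so the Theorem is proved.

## References

[1] V. V. Mkrtchyan, V. L. Musoyan and A. V. Tserunyan, On edge-disjoint pairs of matchings, *Discrete Math.* 308 (2008), 5823–5828. arXiv:0708.1903.

[2] A. Tserunyan, Characterization of a class of graphs related to pairs of disjoint matchings, *Discrete Math.* 309 (2009), 693–713. arXiv:0712.1014.

[3] Z. Mo, S. Qunell, A. Tserunyan and J. Zomback, Characterization of saturated graphs related to pairs of disjoint matchings, *Illinois J. Math.* 66 (2022), 59–77. arXiv:2011.11187.

[4] H. Guo, K. Kaempen, Z. Mo, S. Qunell, J. Rogge, C. Song, A. Tserunyan and J. Zomback, Pairs of disjoint matchings and related classes of graphs, *Involve* 16 (2023), 249–264. arXiv:2005.00671.

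[5] A. Kotzig, Moves without forbidden transitions in a graph, *Matematický časopis* 18 (1968), 76–80.
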